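\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{\it Claim}
\newtheorem{remark}[thm]{\it Remark}
\newtheorem{example}[thm]{\it Example}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}

\title{Degree growth of curves under products of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degree growth of the forward images of an irreducible curve under an arbitrary surjective endomorphism of $(\PP^1)^r$ over $\CC$. For the surface $\PP^1\times\PP^1$ this answers a question of Saleh and Yap, who treated pairs of polynomials. The proof rests on a cancellation theorem for the iterates of a rational function over function fields of arbitrary genus.
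\end{abstract}

\section{Introduction}

Our purpose is to compare the degree of the $n$-th image of an algebraic curve under an endomorphism with the value predicted by cohomology.

Let $\varphi$ be a surjective endomorphism of a complex projective variety and let $C$ be an irreducible curve. Then
\[
(\varphi^n)_*[C]=m_n\,[\varphi^n(C)],\qquad
m_n=\deg\bigl(\varphi^n:C\to\varphi^n(C)\bigr).
\]
The left-hand side is governed by a linear map. For an ample curve on a surface it grows at the rate $\lambda_1(\varphi)$, the first dynamical degree. The factor $m_n$, however, is not determined by the class of $C$. Saleh and Yap \cite[\S1.2]{sy} asked for which ample irreducible curves on a surface the limit of $\deg(\varphi^n(C))^{1/n}$ exists and equals $\lambda_1(\varphi)$. They studied the case where $\varphi=(f,g)$ is a pair of {\it polynomials} acting on $\PP^1\times\PP^1$, and showed that $m_n$ is bounded unless $C$ is special \cite[Theorem~1.1]{sy}. Their proof uses the B\"ottcher coordinate at infinity, which a rational function need not possess. A related problem for inverse images of curves was studied by Xie \cite[Proposition~8.5]{xie}.

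Here we treat arbitrary {\it rational} functions and any number of factors. Let $\varphi=(f_1,\ldots,f_r)$ with $\deg f_s\ge2$, and let no coordinate be constant on $C$. We prove that $m_n$ is comparable to $\delta^n$ for an explicit positive integer $\delta$, and that $\delta>1$ in exactly two situations:
\begin{itemize}
\item no $f_s$ is exceptional, and $C$ is preperiodic under $(f_1^{b_1},\ldots,f_r^{b_r})$ for some positive integers $b_s$;
\item every $f_s$ is exceptional, $C$ comes from a coset of a one-dimensional algebraic group, and the isogenies underlying the $f_s$ have a common factor.
\end{itemize}
When some $f_s$ is not exceptional and $\delta=1$, our bound for $m_n$ depends on $C$ only through its degree. This settles the question for all surjective endomorphisms of $\PP^1\times\PP^1$. We do not treat other surfaces, such as $\PP^2$.

In \S~\ref{sect:canc} we show that an equality $f^n(u)=f^n(v)$ between functions on a curve already holds for a bounded $n$, provided that $f$ is not exceptional and the genus is small compared with the degree of $u$ (Theorem~\ref{thm:canc}). The analytic input is Levin's theorem on symmetries of Julia sets \cite{lev}, which was applied to algebraic curves by Ye \cite{ye} and by Ghioca, Nguyen and Ye \cite{gny}. Cancellation for points over a fixed number field is due to Bell, Matsuzawa and Satriano \cite{bms}, and components of small genus in fibre products of iterates were studied by Pakovich \cite{pak}. In \S~\ref{sect:curve} we apply cancellation to the function fields of the curves $\varphi^n(C)$ (Theorem~\ref{thm:main}). Products of exceptional maps (Theorem~\ref{thm:exc}) and some examples occupy \S~\ref{sect:exc}. The growth rate is read off in \S~\ref{sect:growth} (Theorem~\ref{thm:growth}).

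\section{Cancellation over function fields}
\label{sect:canc}

Throughout this section $f\in\CC(z)$ has degree $d\ge2$, and $f^n$ is its $n$-th iterate. A {\it function field} $K$ is the field of rational functions on a smooth projective curve over $\CC$. The degree of a nonconstant $x\in K$ is $[K:\CC(x)]$. All embeddings of fields are over $\CC$.

\subsection{Exceptional maps and the equilibrium measure}

We call $f$ {\it exceptional} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. Such a map satisfies
\begin{equation}\label{eq:exc}
f(P(t))=P(\alpha(t)+c)\qquad(t\in G).
\end{equation}
Here $G$ is ${\mathbb G}_m$ or an elliptic curve, written additively, $\alpha$ is an endomorphism of $G$ of degree $d$, and $c\in G(\CC)$. The map $P:G\to\PP^1$ identifies an open subset of $\PP^1$ with the quotient of $G$ by a group of at most six group automorphisms; see \cite{mil}.

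Let $\mu$ be the equilibrium measure of $f$. It has no atoms, its support is the Julia set $J$, and $f^*\mu=d\mu$. The Green function $\Phi$ of a homogeneous lift of $f$ is continuous on $\CC^2\setminus\{0\}$ and satisfies
\[
\Phi(cz)=\Phi(z)+\log|c|,\qquad \Phi(z)=\log\|z\|+O(1).
\]
If a holomorphic map $\sigma$ to $\PP^1$ has a lift $\tilde\sigma$ to $\CC^2\setminus\{0\}$, then $\sigma^*\mu=dd^c(\Phi\circ\tilde\sigma)$. For these facts see \cite{sib}. We need the following case of Levin's theorem.

\begin{thm}[Levin \cite{lev}; see also \cite{gny}]\label{thm:levin}
Suppose that $f$ is not exceptional, and let $D$ be an open disc centred at a point of $J$. Let ${\cal F}$ be a family of holomorphic maps $\sigma:D\to\PP^1$ with $\sigma^{-1}(J)=J\cap D$ and $\sigma^*\mu=\mu|_D$. If ${\cal F}$ is normal and has no constant limit function, then it is finite.
\end{thm}

\begin{lemma}\label{lem:sym}
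For $f$ and $D$ as above, only finitely many holomorphic maps $\sigma:D\to\PP^1$ satisfy $\sigma^*\mu=\mu|_D$.
\end{lemma}

\begin{proof}
Since $\mu|_D\ne0$, such a map is nonconstant, and comparison of supports gives $\sigma^{-1}(J)=J\cap D$. Write $\mu|_D=dd^ch$ with $h$ continuous, and choose a lift $\tilde\sigma$ on $D$. The function $\Phi\circ\tilde\sigma-h$ is harmonic, hence the real part of a holomorphic function $w$. Replacing $\tilde\sigma$ by $e^{-w}\tilde\sigma$, we obtain $\Phi\circ\tilde\sigma=h$.

On each compact subset of $D$ the norms of these lifts are bounded above, and away from zero, independently of $\sigma$. By Montel's theorem the family is normal. Any limit of the lifts again satisfies $\Phi\circ\tilde\sigma=h$, so it defines a nonconstant map. Theorem~\ref{thm:levin} now applies.
\end{proof}

\subsection{The cancellation theorem}

\begin{thm}\label{thm:canc}
If $f$ is not exceptional, there is an integer $N=N(f)\ge0$ with the following property. Let $L$ be a function field of genus $g_L$, and let $u,v\in L$ be nonconstant, with
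\[
2g_L-2\le[L:\CC(u)].
\]
If $f^n(u)=f^n(v)$ for some $n$, then $f^N(u)=f^N(v)$.
\end{thm}

\begin{proof}
Let $Z$ be the normalization of the curve in $\PP^1\times\PP^1$ parametrized by $(u,v)$, and let $k$ be the degree of $u$ on $Z$. The Riemann--Hurwitz formula for $L/\CC(u,v)$ gives $2g_Z-2\le k$. Hence the total ramification $\sum_p(e_p-1)$ of $u:Z\to\PP^1$ is at most $3k$. On $Z$ we also have
\[
d^nu^*\mu=(f^n\circ u)^*\mu=(f^n\circ v)^*\mu=d^nv^*\mu .
\]

Fix, independently of $Z$, seven disjoint discs centred at points of $J$. Over one of them, say $D$, the ramification of $u$ is at most $3k/7$. A component of $u^{-1}(D)$ of degree $j\ge2$ over $D$ has Euler characteristic at most one, so it carries ramification at least $j-1\ge j/2$. The degrees of such components therefore add up to at most $6k/7$. Thus $u$ has a holomorphic inverse branch on $D$, and $\sigma=v\circ u^{-1}$ satisfies $\sigma^*\mu=\mu|_D$.

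The curve parametrized by $(u,v)$ is the Zariski closure of the graph of $\sigma$. By Lemma~\ref{lem:sym}, only finitely many curves arise as $L$, $u$, $v$ and $n$ vary. Each lies in $\{f^n(u)=f^n(v)\}$ for some $n$, and these sets increase with $n$. So one value $N$ serves for all of them.
\end{proof}

\begin{remark}\rm
The conclusion fails for $f=z^d$: take $v=\zeta u$ with $\zeta$ a root of unity of order $d^n$. One cannot always take $N=1$, as the conic $u^2+v^2+2=0$ shows for $f=z^2+1$.
\end{remark}

\subsection{Intermediate fields}

Suppose that $f$ is not exceptional, and put $N=N(f)$. Let $K$ be a function field of genus $g$ with algebraic closure $\overline K$, and let $x\in K$ have degree $a$.

\begin{lemma}\label{lem:level}
Let $\tau:K\to\overline K$ be an embedding which fixes $f^n(x)$ for some $n$, and put $\gamma=[K\cdot\tau(K):K]$. If $i\ge0$ and $ad^i\ge4g+2\gamma$, then $\tau$ fixes $f^{i+N}(x)$.
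\end{lemma}

\begin{proof}
Put $L=K\cdot\tau(K)$. Since $f^n(x)=f^n(\tau x)$, the functions $x$ and $\tau x$ have the same degree in $L$. Hence $[L:\tau(K)]=\gamma$ as well. Castelnuovo's inequality \cite[Theorem~3.11.3]{sti} gives
\[
g_L\le2\gamma g+(\gamma-1)^2 .
\]
Consequently
\[
2g_L-2\le\gamma(4g+2\gamma)\le\gamma ad^i=[L:\CC(f^i(x))].
\]
Apply Theorem~\ref{thm:canc} to $u=f^i(x)$ and $v=\tau u$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $M$ be a field with $\CC(f^n(x))\subset M\subset K$ for some $n$, and let $i\ge0$ be least such that $f^i(x)\in M$. Then
\[
[M:\CC(f^i(x))]\le d^{N+1}(a+4g+2).
\]
\end{lemma}

\begin{proof}
Put $m=[K:M]$, and let $j\ge0$ be least such that $ad^j\ge4g+2m$. Then $ad^j\le d(a+4g+2)m$. Every embedding $\tau$ of $K$ over $M$ has $\gamma\le[\tau(K):M]=m$, so it fixes $f^{j+N}(x)$ by Lemma~\ref{lem:level}. Hence $f^{j+N}(x)\in M$ and $i\le j+N$. The degree to be bounded equals $ad^i/m$, and the inequality follows.
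\end{proof}

For polynomials and $K=\CC(x)$, results of this kind go back to the work of Zieve and M\"uller on decompositions of iterates \cite{zm}.

\section{Iterates of a curve}
\label{sect:curve}

In this section we translate the problem into one about a decreasing chain of function fields, and solve it when at least one factor is not exceptional.

\subsection{The chain of function fields}

Let $\varphi=(f_1,\ldots,f_r)$, where $f_s\in\CC(z)$ has degree $d_s\ge2$. Let $C\subset(\PP^1)^r$ be an irreducible curve on which the coordinates $x_1,\ldots,x_r$ are nonconstant. Write $K=\CC(x_1,\ldots,x_r)$ for its function field, $g$ for the genus of $K$, and $a_s$ for the degree of $x_s$. We measure degrees by ${\cal O}(1,\ldots,1)$, so that $\deg C=\sum_sa_s$ and $g\le(\deg C)^2$.

The function field of $\varphi^n(C)$ is
\[
K_n=\CC\bigl(f_1^n(x_1),\ldots,f_r^n(x_r)\bigr),
\]
and $m_n=[K:K_n]$. With $Q=d_1\cdots d_r$ we have
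\begin{equation}\label{eq:basic}
m_n\le m_{n+1}\le Qm_n,\qquad m_n\le a_sd_s^n,\qquad
\deg\varphi^n(C)=\frac1{m_n}\sum_sa_sd_s^n .
\end{equation}
We write $\asymp$ for equality up to positive factors bounded above and below independently of $n$.

\begin{thm}\label{thm:main}
Suppose that at least one $f_s$ is not exceptional.

{\rm(i)} If $C$ is preperiodic under $(f_1^{b_1},\ldots,f_r^{b_r})$ for some positive integers $b_s$, then no $f_s$ is exceptional and $m_n\asymp(\min_sd_s)^n$.

{\rm(ii)} Otherwise $m_n$ is bounded by a constant depending only on $\varphi$ and $\deg C$.
\end{thm}

We first dispose of the case where both kinds of factors occur.

\begin{lemma}\label{lem:mixed}
If $f_1$ is not exceptional and $f_2$ is exceptional, then $m_n$ is bounded by a constant depending only on $\varphi$ and $\deg C$.
\end{lemma}

\begin{proof}
Write $f_2$ as in (\ref{eq:exc}), and choose $t\in G(\overline K)$ with $P(t)=x_2$. Let $\tau$ be an embedding of $K$ over $K_n$, extended to an automorphism of $\overline K$. Since $\tau$ fixes $f_2^n(x_2)$, there are a group automorphism $\zeta$ of $G$ and a point $c_n\in G(\CC)$ such that
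\[
\alpha^n(\tau t)+c_n=\zeta(\alpha^n(t)+c_n).
\]
The endomorphism ring of $G$ is commutative, so $\alpha^n(\tau t-\zeta t)\in G(\CC)$. As $\alpha^n$ is finite, $\tau t-\zeta t\in G(\CC)$. Thus $\tau x_2$ lies in the field of definition of $t$, which has degree at most six over $\CC(x_2)$. It follows that $[K\cdot\tau(K):K]\le6a_2$.

Choose $i$ with $d_1^i\ge4(\deg C)^2+12\deg C$. By Lemma~\ref{lem:level}, every such $\tau$ fixes $f_1^{i+N}(x_1)$, where $N=N(f_1)$. This element therefore lies in $K_n$ for all $n$, and $m_n\le a_1d_1^{i+N}$.
\end{proof}

\subsection{Reduction to finitely many curves}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
(i) Put $\psi=(f_1^{b_1},\ldots,f_r^{b_r})$. After replacing $\psi$ by an iterate, $\psi(C)$ is invariant under $\psi$. Let $q$ be the degree of $\psi$ on this curve. Comparing the degrees of the $s$-th coordinate gives $q=d_s^{b_s}$ for each $s$. In particular $q=(\min_sd_s)^b$, where $b=\max_sb_s$. Since $\varphi^n$ factors through $\psi^{\lfloor n/b\rfloor}$, we have $m_n\ge q^{\lfloor n/b\rfloor-1}$. The matching upper bound is in (\ref{eq:basic}). As $m_n$ is unbounded, Lemma~\ref{lem:mixed} shows that no $f_s$ is exceptional.

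(ii) By Lemma~\ref{lem:mixed} we may assume that no $f_s$ is exceptional. Let $i_s(n)$ be the least $i\ge0$ with $f_s^i(x_s)\in K_n$, and put
\[
\xi_{s,n}=f_s^{i_s(n)}(x_s),\qquad
C_n'=\bigl(f_1^{i_1(n)},\ldots,f_r^{i_r(n)}\bigr)(C).
\]
Since $i_s(n)\le n$, the $\xi_{s,n}$ generate $K_n$. Thus $C_n'$ is a second model of $K_n$. By Lemma~\ref{lem:sub} its degree is bounded: there is a constant $A$, depending only on $\varphi$ and $\deg C$, such that
\begin{equation}\label{eq:A}
1\le[K_n:\CC(\xi_{s,n})]=\frac{a_sd_s^{i_s(n)}}{m_n}\le A .
\end{equation}

Choose an integer $l$ with $2^l>4A$. Then choose an integer $R$ larger than all the numbers
\begin{equation}\label{eq:R}
4(\deg C)^2,\qquad d_s^l\deg C\quad(1\le s\le r),\qquad Ad_1^{N(f_1)+3}.
\end{equation}
Call $n$ {\it admissible} if $m_n\ge R$ and $m_{n'}\ge Rm_n$ for some $n'$. In that case let $n^+$ be the least such $n'$, so that
\begin{equation}\label{eq:step}
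R\le[K_n:K_{n^+}]<RQ.
\end{equation}

\begin{claim}\rm
The curves $C_n'$ with $n$ admissible belong to a finite set which depends only on $\varphi$ and $\deg C$.
\end{claim}

We begin by locating the branch values of $\xi_{s,n}$. Omit the index $s$ and put $i=i(n)$. Since $ad^i\ge m_n\ge R$, we have $i\ge l$. Let $H:S\to S_n$ be the map of smooth curves corresponding to $K_n\subset K$. Then
\[
\xi_n\circ H=f^l\circ(f^{i-l}\circ x).
\]
Suppose that $\xi_n$ is ramified at $p\in S_n$, and put $z=\xi_n(p)$. The ramification of the left-hand side over $z$ is at least
\[
\sum_{p'\in H^{-1}(p)}(2e_{p'}(H)-1)\ge m_n .
\]
If $z$ were not a critical value of $f^l$, the ramification of the right-hand side over $z$ would be at most the total ramification of $f^{i-l}\circ x$. By (\ref{eq:A}) and (\ref{eq:R}), the latter is
\[
2g-2+2ad^{i-l}<\frac{m_n}2+\frac{m_n}2,
\]
a contradiction. So $\xi_n$ is a covering of degree at most $A$, unramified outside the critical values of $f^l$. Up to isomorphism there are only finitely many such coverings.

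Next, $K_{n^+}$ contains $\xi_{n^+}=f^k(\xi_n)$, where $d^k<ARQ$ by (\ref{eq:A}) and (\ref{eq:step}). For each such $k$ the extension $K_n/\CC(f^k(\xi_n))$ has finitely many intermediate fields. Hence, for every $s$, the triple
\begin{equation}\label{eq:triple}
(K_n,\ K_{n^+},\ \xi_{s,n})
\end{equation}
belongs to one of finitely many isomorphism classes, and this list depends only on $\varphi$ and $\deg C$.

It remains to control the relative position of the $r$ functions. Put $L=K_n$ and $M=K_{n^+}$, and let $\Gamma$ be the group of automorphisms of $L$ which map $M$ onto itself. We show that $\Gamma$ is finite.

Suppose that it is infinite. Then $L$ has genus at most one, and $\Gamma$ preserves the finite set of ramification points of $L/M$. In genus one this set must be empty, so that $L/M$ is given by an isogeny. In genus zero it has at most two points; by the Riemann--Hurwitz formula there are exactly two, both totally ramified, and $L/M$ is cyclic. In either case $L/M$ is Galois. Apply Lemma~\ref{lem:level} to the field $L$, the function $\xi_{1,n}$ and any element of the Galois group. Here $\gamma=1$, the genus is at most one and $d_1^3>6$, so we may take $i=3$. We find that $f_1^{N(f_1)+3}(\xi_{1,n})\in M$, whence
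\[
[L:M]\le Ad_1^{N(f_1)+3}<R .
\]
This contradicts (\ref{eq:step}), so $\Gamma$ is finite.

Now choose one representative $(L,M)$ for each of the finitely many isomorphism classes of pairs that occur. An isomorphism class of triples (\ref{eq:triple}) with this underlying pair corresponds to one $\Gamma$-orbit in $L$, which is finite. After identifying $(K_n,K_{n^+})$ with its representative, there are thus finitely many possibilities for the tuple $(\xi_{1,n},\ldots,\xi_{r,n})$. This tuple parametrizes $C_n'$, and the claim follows.

\medskip
Let $T$ be the number of curves in the set given by the claim. We show that $m_n<(RQ)^{T+2}$ for all $n$. If not, let $n_0$ be least with $m_{n_0}\ge R$, and put $n_{k+1}=n_k^+$. Inductively $m_{n_k}<(RQ)^{k+1}$, so $n_0,\ldots,n_T$ are all admissible. Two of them, $n<n'$, satisfy $C_n'=C_{n'}'$. By (\ref{eq:A}),
\[
a_sd_s^{i_s(n')}\ge m_{n'}\ge Rm_n>Am_n\ge a_sd_s^{i_s(n)},
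\]
so every $b_s=i_s(n')-i_s(n)$ is positive. The curve $C_n'$ is invariant under $\psi=(f_1^{b_1},\ldots,f_r^{b_r})$. For large $k$, the curve $\psi^k(C)$ is the image of $C_n'$ under a product of iterates of the $f_s$. This product commutes with $\psi$, so $\psi^k(C)$ is invariant too. Hence $C$ is preperiodic under $\psi$, contrary to the assumption.
\hfill$\square$

\section{The exceptional case and examples}
\label{sect:exc}

We keep the notation of \S~\ref{sect:curve}. When all factors are exceptional, $m_n$ is computed by counting torsion points. For a pair of power maps compare \cite[\S4]{sy}.

\subsection{Cosets in algebraic groups}

Suppose that every $f_s$ is exceptional, with data $G_s,P_s,\alpha_s$ as in (\ref{eq:exc}). Let $\widetilde C$ be an irreducible component of the inverse image of $C$ in $G_1\times\cdots\times G_r$.

Assume for the moment that $\widetilde C$ is a translate of a connected one-dimensional algebraic subgroup $B$. Each projection $B\to G_s$ is an isogeny, so we can write
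\[
B=\CC/\Lambda,\qquad G_s=\CC/\Lambda_s,\qquad\Lambda=\bigcap_s\Lambda_s,
\]
with commensurable discrete subgroups of rank one or two. The $\alpha_s$ become complex numbers with $\alpha_s\Lambda_s\subset\Lambda_s$. They are algebraic integers, and they generate $\QQ$ or an imaginary quadratic field. Let ${\cal O}$ be the ring of integers of that field, and put
\begin{equation}\label{eq:delta}
{\mathfrak a}=(\alpha_1,\ldots,\alpha_r)\subset{\cal O},\qquad
\Lambda_0={\cal O}\Lambda,\qquad
\delta_B=[\Lambda_0:{\mathfrak a}\Lambda_0].
\end{equation}
Thus $\delta_B=\gcd(d_1,\ldots,d_r)$ if the field is $\QQ$, and $\delta_B$ is the norm of ${\mathfrak a}$ otherwise.

\begin{thm}\label{thm:exc}
Suppose that every $f_s$ is exceptional. If $\widetilde C$ is a translate of a subgroup $B$, then $m_n\asymp\delta_B^n$. Otherwise $m_n$ is bounded.
\end{thm}

\begin{proof}
The maps $P_s$ have fixed finite degrees. Hence $m_n$ is comparable to the degree of $\widetilde C$ onto its image under the $n$-th iterate of the lift of $\varphi$ given by (\ref{eq:exc}). That iterate is an unramified Galois covering with group $V_n=\prod_s\ker\alpha_s^n$. Therefore
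\[
m_n\asymp\#\bigl(V_n\cap{\rm Stab}(\widetilde C)\bigr).
\]
The stabilizer is an algebraic group. It is finite unless $\widetilde C$ is a translate of a subgroup $B$, in which case it equals $B$. In that case the right-hand side is the index of $\Lambda$ in $\bigcap_s\alpha_s^{-n}\Lambda_s$.

Choose a positive integer $k$ with $k\Lambda_0\subset\Lambda_s\subset k^{-1}\Lambda_0$ for all $s$. In the Dedekind domain ${\cal O}$ we have $(\alpha_1^n,\ldots,\alpha_r^n)={\mathfrak a}^n$, so that $\bigcap_s\alpha_s^{-n}\Lambda_0={\mathfrak a}^{-n}\Lambda_0$. Consequently
\[
k\,{\mathfrak a}^{-n}\Lambda_0\subset\bigcap_s\alpha_s^{-n}\Lambda_s\subset k^{-1}{\mathfrak a}^{-n}\Lambda_0 .
\]
Since $[{\mathfrak a}^{-n}\Lambda_0:\Lambda_0]=\delta_B^n$, the assertion follows.
\end{proof}

\subsection{Examples}

\begin{example}\rm
Let $f_1=z+1/z$ and $f_2=z^2$. The map $f_1$ has a parabolic fixed point, so it is not exceptional. By Lemma~\ref{lem:mixed}, $m_n$ is bounded for every ample irreducible curve. It need not equal one. On the curve $x_2=(x_1-1)/(x_1+1)$ we have $x_2^2=(w-2)/(w+2)$ with $w=x_1+1/x_1$, and so $m_1=2$.
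\end{example}

\begin{example}\rm
Let $\wp$ be the Weierstrass function of the lattice ${\mathbb Z}[\sqrt{-1}]$, and define
\[
f_1(\wp(t))=\wp\bigl((4+2\sqrt{-1})t\bigr),\qquad
f_2(\wp(t))=\wp\bigl((4-2\sqrt{-1})t\bigr).
\]
Both maps have degree $20$. For the diagonal $C$ we have ${\mathfrak a}=(2)$ and $\delta_B=4$, so $\deg\varphi^n(C)\asymp5^n$. Even for a polarized endomorphism, then, the degrees can be unbounded without growing at the maximal rate.
\end{example}

\section{Degree growth and the dynamical degree}
\label{sect:growth}

We now combine Theorems~\ref{thm:main} and \ref{thm:exc} with (\ref{eq:basic}). Recall that $\lambda_1(\varphi)=\max_sd_s$.

\begin{thm}\label{thm:growth}
Let $\varphi=(f_1,\ldots,f_r)$ be a product of complex rational functions of degrees $d_s\ge2$, and let $C\subset(\PP^1)^r$ be an irreducible curve with no constant coordinate. Define a positive integer $\delta$ as follows.
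\begin{itemize}
\item[\rm(a)] If no $f_s$ is exceptional and $C$ is preperiodic under $(f_1^{b_1},\ldots,f_r^{b_r})$ for some positive integers $b_s$, put $\delta=\min_sd_s$.
\item[\rm(b)] If every $f_s$ is exceptional and $\widetilde C$ is a translate of a subgroup $B$, put $\delta=\delta_B$ as in {\rm(\ref{eq:delta})}.
\item[\rm(c)] In all other cases put $\delta=1$.
\end{itemize}
Then
\[
\deg\varphi^n(C)\asymp\left(\frac{\lambda_1(\varphi)}{\delta}\right)^n .
\]
In particular $\lim_n\deg(\varphi^n(C))^{1/n}$ exists, and it equals $\lambda_1(\varphi)$ if and only if $\delta=1$. In that case $m_n$ is eventually equal to a constant $m$, and for large $n$ the $s$-th coordinate has degree exactly $a_sd_s^n/m$ on $\varphi^n(C)$.
\end{thm}

On $\PP^1\times\PP^1$ the curves in the theorem are precisely the ample irreducible curves.

\begin{remark}\rm
The theorem determines the growth for every irreducible curve and every surjective endomorphism $\varphi$ of $(\PP^1)^r$. Indeed, $\varphi^*$ permutes the $r$ extremal rays of the nef cone, so some iterate of $\varphi$ is a product map. Passing to this iterate loses nothing, because $\deg\varphi^{n+1}(C)/\deg\varphi^n(C)$ is bounded above and away from zero. Coordinates which are constant on $C$ can then be discarded. Finally, if one of the remaining factors has degree one, the inequality $m_n\le a_sd_s^n$ shows at once that $m_n$ is bounded.
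\end{remark}

\end{document}
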